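\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\DCPO}{\mathsf{DCPO}_\bot}
\newcommand{\coalg}[1]{\mathsf{coalg}(B)_{#1}}
\newcommand{\lift}[1]{\overline{#1}}
\newcommand{\id}{\mathsf{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Distributive Laws for Monotone Specifications\\ by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bialgebraic semantics, compositionality follows from a distributive law of
syntax over behaviour. Rot showed that every monotone biGSOS specification
induces such a law, with the least supported model as its operational model,
provided that the behaviour functor is DCPO-ordered and preserves weak
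pullbacks. We give a short proof. Two nested least fixed points are computed
simultaneously, so that the multiplication of the free monad is a coalgebra
homomorphism at every stage. One equational induction then gives the whole
lifting of the monad. Weak pullback preservation is never used, which answers
a question of Rot. We also derive the countably accessible version of the
theorem by an elementary argument, again without this assumption.
\end{abstract}

\section{Introduction}

A rule format in structural operational semantics guarantees that every
language defined within it is compositional. Turi and Plotkin~\cite{TP97}
explained such guarantees in terms of a syntax functor $\Sigma$ and a behaviour
functor $B$: the rules determine a \emph{distributive law} of the free monad
$\Sigma^*$ over the cofree comonad $B^\infty$, and behavioural equivalence is a
congruence on the operational model of any such law.

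A \emph{biGSOS specification} $\rho\colon\Sigma B^\infty\Rightarrow B\Sigma^*$
permits both lookahead in premises and arbitrary terms in conclusions. It need
not determine a model. For instance, under the rules
\[
\frac{}{\mathsf{c}\xrightarrow{a}\sigma(\mathsf{c})}
\qquad\qquad
\frac{x\xrightarrow{a}x'\qquad x'\xrightarrow{a}x''}{\sigma(x)\xrightarrow{a}x''}
\]
any $a$-transition out of $\sigma(\mathsf{c})$ justifies itself
(cf.~\cite{KN14}). Rot~\cite{Rot17} showed that \emph{monotone} specifications
have a least supported model when $B$ is ordered by pointed DCPOs. His main
theorem~\cite[Theorem~3]{Rot17} states that this model is the operational model
of a distributive law, if $B$ also preserves weak pullbacks.

The law is obtained by extending each coalgebra $c$ on $X$ to a coalgebra
$\lift{c}$ on $\Sigma^*X$, the least fixed point of an operator $\varphi_c$ that
applies the rules once. The difficulty is to show that the multiplication
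$\mu_X$ is a homomorphism from $\lift{\lift{c}}$ to $\lift{c}$. The usual
approximations of these two coalgebras do not match. After one application of
$\varphi_{\lift{c}}$, a term $t\in\Sigma^*X$, regarded as a variable of
$\Sigma^*\Sigma^*X$, already has all of its behaviour. After one application of
$\varphi_c$, the same term may have none.

In this paper we remove the mismatch by computing the two fixed points
together. The outer iteration receives the current approximation of $\lift{c}$,
in place of $\lift{c}$ itself:
\[
g_{\mathrm{next}}=\varphi_c(g),\qquad
f_{\mathrm{next}}=\varphi_{g_{\mathrm{next}}}(f).
\]
The least fixed point is still $(f,g)=(\lift{\lift{c}},\lift{c})$, but now
$\mu_X$ is a homomorphism from $f$ to $g$ \emph{at every stage}, by naturality of
$\rho$. The same induction shows that the construction is functorial.

\paragraph{Related work}
The theorem, the operator $\varphi_c$ and the lifting $c\mapsto\lift{c}$ are due
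to Rot~\cite{Rot17}, and we construct the same distributive law. His proof
establishes functoriality by a transfinite induction (Theorem~1 there). It then
treats the multiplication separately (Theorem~2), by means of a lemma about maps
that are homomorphisms only up to an inequality (Lemma~4). That lemma is where
weak pullbacks enter, and Section~7 of that paper asks whether they are needed.
Our induction step is the naturality calculation of Rot's Theorem~1. What we add
is that, with the simultaneous iteration, this calculation settles the
multiplication as well. The separate argument, the inequational lemma and the
hypothesis on weak pullbacks all disappear. For the countable
variant~\cite[Theorem~6]{Rot17}, an explicit formula replaces the extension of
monads on locally presentable categories. Our numbering and comparisons refer
to~\cite{Rot17}; we have not been able to consult the journal
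version~\cite{Rot19}.

The tools we use are standard. Exchanging nested for simultaneous fixed points
is an idea of Beki\'c~\cite{Bekic84}, of which we need only an easy case.
Similarity for ordered functors comes from Hughes and Jacobs~\cite{HJ04}, and
covering a coalgebra by small subcoalgebras from Aczel and Mendler~\cite{AM89}
(see also~\cite{AP04}). Without monotonicity, it is undecidable whether a
specification extends to a distributive law~\cite{KN14}. For transition systems,
congruence results for positive rules with lookahead go back to Groote and
Vaandrager~\cite{GV92}, and Staton~\cite{Staton08} gave a categorical treatment.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} recalls how liftings give distributive laws, and
Section~\ref{sec:mon} recalls monotone specifications. Both include proofs, so
that no result of~\cite{Rot17} is assumed. The new argument is
Lemma~\ref{lm:key} in Section~\ref{sec:dl}, from which the main theorem follows
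at once. Section~\ref{sec:cnt} treats countably accessible functors.

\paragraph{Notation}
All functors are endofunctors on $\Set$. The set of coalgebras $X\to BX$ is
written $\coalg{X}$. For coalgebras $c$ and $d$, the notation $h\colon c\to d$
means that $h$ is a homomorphism, i.e., $Bh\circ c=d\circ h$. The unique
coalgebra on $\emptyset$ is written $!$. Functions into a preorder are ordered
pointwise, and $\pi_1,\pi_2$ are the projections of a binary relation.

\section{Free monads, cofree comonads and liftings}\label{sec:prelim}

The material in this section is standard~\cite{TP97,PW02,Klin11}. Throughout the
paper, $\Sigma$ is a functor with a free monad $(\Sigma^*,\eta,\mu)$, and $B$ is
a functor with a cofree comonad $(B^\infty,\epsilon,\delta)$.

\subsection{Free algebras and cofree coalgebras}

We write $\iota_X\colon\Sigma\Sigma^*X\to\Sigma^*X$ for the free algebra on $X$.
The copairing $[\iota_X,\eta_X]$ is a bijection. The maps $\Sigma^*h$ and $\mu_X$
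are algebra homomorphisms. Every algebra homomorphism
$k\colon\Sigma^*X\to\Sigma^*Y$ satisfies
\begin{equation}\label{eq:alg}
k\circ\mu_X=\mu_Y\circ\Sigma^*k,
\end{equation}
since both sides are algebra homomorphisms that restrict to $k$ on generators.

Dually, we write $\theta_X\colon B^\infty X\to BB^\infty X$ for the cofree
coalgebra on $X$. Thus composition with $\epsilon_X$ is a bijection from
homomorphisms $f\to\theta_X$ to functions from the carrier of $f$ to $X$. For
$f\in\coalg{X}$, the \emph{coinductive extension} $f^\infty\colon f\to\theta_X$
is the homomorphism with $\epsilon_X\circ f^\infty=\id$. The maps $B^\infty h$
and $\delta_X=\theta_X^\infty$ are homomorphisms between cofree coalgebras.
Every $k\colon f\to g$ satisfies
\begin{equation}\label{eq:coalg}
B^\infty k\circ f^\infty=g^\infty\circ k,
\end{equation}
since both sides are homomorphisms whose composite with $\epsilon$ is $k$.

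\subsection{Distributive laws and liftings}

A \emph{distributive law} of the monad $\Sigma^*$ over the comonad $B^\infty$ is
a natural transformation
$\lambda\colon\Sigma^*B^\infty\Rightarrow B^\infty\Sigma^*$ such that
\begin{align}
\epsilon_{\Sigma^*X}\circ\lambda_X&=\Sigma^*\epsilon_X,\label{eq:d1}\\
\lambda_X\circ\eta_{B^\infty X}&=B^\infty\eta_X,\label{eq:d2}\\
\lambda_X\circ\mu_{B^\infty X}
  &=B^\infty\mu_X\circ\lambda_{\Sigma^*X}\circ\Sigma^*\lambda_X,\label{eq:d3}\\
\delta_{\Sigma^*X}\circ\lambda_X
  &=B^\infty\lambda_X\circ\lambda_{B^\infty X}\circ\Sigma^*\delta_X.\label{eq:d4}
\end{align}
Its \emph{operational model} is the unique $m\in\coalg{\Sigma^*\emptyset}$ for
which $(\Sigma^*\emptyset,\mu_\emptyset,m^\infty)$ is a $\lambda$-bialgebra,
that is,
\begin{equation}\label{eq:op}
m^\infty\circ\mu_\emptyset
=B^\infty\mu_\emptyset\circ\lambda_{\Sigma^*\emptyset}\circ\Sigma^*m^\infty.
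\end{equation}

A \emph{lifting} of the monad $\Sigma^*$ to $B$-coalgebras assigns to each
$c\in\coalg{X}$ a coalgebra $\lift{c}\in\coalg{\Sigma^*X}$, in such a way that
\begin{equation}\label{eq:lifting}
\eta_X\colon c\to\lift{c},\qquad
\Sigma^*h\colon\lift{c}\to\lift{d}\ \text{ for all }h\colon c\to d,\qquad
\mu_X\colon\lift{\lift{c}}\to\lift{c}.
\end{equation}

\begin{lemma}\label{lm:law}
Every lifting gives a distributive law with operational model $m=\lift{\,!\,}$.
\end{lemma}
\begin{proof}
Let $\lambda_X\colon\lift{\theta_X}\to\theta_{\Sigma^*X}$ be the homomorphism
determined by~\eqref{eq:d1}. By~\eqref{eq:lifting}, the two sides of each
remaining equation are homomorphisms from a common domain into a cofree
coalgebra. They are equal because they have the same composite with $\epsilon$:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}[b]{l|ccccc}
\text{equation}&\text{naturality in }h\colon X\to Y
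 &\eqref{eq:d2}&\eqref{eq:d3}&\eqref{eq:d4}&\eqref{eq:op}\\ \hline
\text{domain}&\lift{\theta_X}&\theta_X&\lift{\lift{\theta_X}}
 &\lift{\theta_X}&\lift{m}\\
\text{composite}&\Sigma^*(h\circ\epsilon_X)&\eta_X\circ\epsilon_X
 &\mu_X\circ\Sigma^*\Sigma^*\epsilon_X&\lambda_X&\mu_\emptyset
\end{array}\qedhere
\]
\end{proof}

\section{Similarity and monotone specifications}\label{sec:mon}

From now on $B$ is an \emph{ordered functor}: each $BX$ carries a preorder
$\sqsubseteq$, and each $Bh$ is monotone. A relation $R$ on $B^\infty X$ is a
\emph{simulation} if for every $(p,q)\in R$ we have
$\epsilon_X(p)=\epsilon_X(q)$, and there is $w\in BR$ with
\[
\theta_X(p)\sqsubseteq B\pi_1(w)\qquad\text{and}\qquad
B\pi_2(w)\sqsubseteq\theta_X(q).
\]
\emph{Similarity} $\lesssim$ is the union of all simulations. This definition and
the next are those of~\cite{Rot17}, with the relation liftings written out.

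\begin{definition}
A \emph{biGSOS specification} is a natural transformation
$\rho\colon\Sigma B^\infty\Rightarrow B\Sigma^*$. It is \emph{monotone} if
$\rho_X\circ\Sigma\pi_1\sqsubseteq\rho_X\circ\Sigma\pi_2$ for every $X$, where
$\pi_1,\pi_2$ are the projections of similarity on $B^\infty X$. A
\emph{supported model} is a coalgebra $f$ on $\Sigma^*\emptyset$ with
$f\circ\iota_\emptyset
=B\mu_\emptyset\circ\rho_{\Sigma^*\emptyset}\circ\Sigma f^\infty$.
\end{definition}

Fix a monotone $\rho$. For $c\in\coalg{X}$ and $f\in\coalg{\Sigma^*X}$, define
$\varphi_c(f)\in\coalg{\Sigma^*X}$ by
\begin{equation}\label{eq:phi}
\varphi_c(f)\circ\eta_X=B\eta_X\circ c,\qquad
\varphi_c(f)\circ\iota_X=B\mu_X\circ\rho_{\Sigma^*X}\circ\Sigma f^\infty.
\end{equation}
The first equation says that $\eta_X\colon c\to\varphi_c(f)$, whatever $f$ is.
The supported models are exactly the fixed points of $\varphi_{!}$.

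\begin{lemma}\label{lm:mon}
The coalgebra $\varphi_c(f)$ depends monotonically on both $c$ and $f$.
\end{lemma}
\begin{proof}
As $B\eta_X$ and $B\mu_X$ are monotone, it suffices to show that
$\rho_Z\circ\Sigma f^\infty\sqsubseteq\rho_Z\circ\Sigma g^\infty$ for coalgebras
$f\sqsubseteq g$ on a set $Z$. Let $R=\{(f^\infty(z),g^\infty(z))\mid z\in Z\}$
and $r=\langle f^\infty,g^\infty\rangle\colon Z\to R$. Both components of $r(z)$
are sent to $z$ by $\epsilon_Z$, and $w=Br(f(z))$ satisfies
\begin{align*}
B\pi_1(w)&=Bf^\infty(f(z))=\theta_Z(f^\infty(z)),\\
B\pi_2(w)&=Bg^\infty(f(z))\sqsubseteq Bg^\infty(g(z))=\theta_Z(g^\infty(z)).
\end{align*}
So $R$ is a simulation, and $r$ may be regarded as a map into $\lesssim$. Now
precompose the inequality
$\rho_Z\circ\Sigma\pi_1\sqsubseteq\rho_Z\circ\Sigma\pi_2$ with $\Sigma r$.
\end{proof}

Similarity plays no further role.

\section{Distributive laws by simultaneous induction}\label{sec:dl}

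In this section $B$ is \emph{$\DCPO$-ordered}: each $BX$ is a pointed DCPO, and
each $Bh$ preserves directed joins and the least element. (Preservation of the
least element is part of continuity as used in the proof
of~\cite[Theorem~1]{Rot17}; see also Remark~\ref{rm:strict}.) Each $\coalg{X}$ is
then a pointed DCPO, with pointwise joins. We use the following well-known
principle; see, e.g.,~\cite[Section~2.1]{AMM21}.

\begin{quote}
\emph{Fixed point induction.} A monotone map $\Psi$ on a pointed DCPO has a
least fixed point. It belongs to every subset that contains $\bot$ and is closed
under $\Psi$ and under directed joins.
\end{quote}

By Lemma~\ref{lm:mon}, we may define $\lift{c}$ to be the least fixed point of
$\varphi_c$. The following lemma shows that an algebra homomorphism
$\Sigma^*X\to\Sigma^*Y$ is a coalgebra homomorphism as soon as it behaves
correctly on variables. Its function $\gamma$ allows the behaviour of the
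variables in $X$ to grow along with the approximations of $\lift{d}$.

\begin{lemma}\label{lm:key}
Let $k\colon\Sigma^*X\to\Sigma^*Y$ be an algebra homomorphism, let
$d\in\coalg{Y}$, and let $\gamma\colon\coalg{\Sigma^*Y}\to\coalg{X}$ be a
monotone function such that
\begin{equation}\label{eq:hyp}
k\circ\eta_X\colon\gamma(g)\to\varphi_d(g)
\qquad\text{for all }g\in\coalg{\Sigma^*Y}.
\end{equation}
Then $k\colon\lift{c}\to\lift{d}$, where $c=\gamma(\lift{d})$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:mon}, the map
\[
\Psi(f,g)=\bigl(\varphi_{\gamma(g)}(f),\,\varphi_d(g)\bigr)
\]
on $\coalg{\Sigma^*X}\times\coalg{\Sigma^*Y}$ is monotone. It fixes
$(\lift{c},\lift{d})$, so its least fixed point $(f_0,g_0)$ lies below this
pair. Since $g_0$ is a fixed point of $\varphi_d$, we get $g_0=\lift{d}$. Then
$f_0$ is a fixed point of $\varphi_c$, so $f_0=\lift{c}$.

We apply fixed point induction to $P=\{(f,g)\mid Bk\circ f=g\circ k\}$. This set
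contains the least element and is closed under directed joins, because $Bk$
preserves both. Given $(f,g)\in P$, it remains to prove
$Bk\circ\varphi_{\gamma(g)}(f)=\varphi_d(g)\circ k$, and we may do so after
precomposing with $\eta_X$ and with $\iota_X$. By~\eqref{eq:phi}
and~\eqref{eq:hyp},
\[
Bk\circ\varphi_{\gamma(g)}(f)\circ\eta_X
=B(k\circ\eta_X)\circ\gamma(g)
=\varphi_d(g)\circ k\circ\eta_X.
\]
Further,
\begin{align*}
Bk\circ\varphi_{\gamma(g)}(f)\circ\iota_X
&=B\mu_Y\circ B\Sigma^*k\circ\rho_{\Sigma^*X}\circ\Sigma f^\infty
  &&\text{by \eqref{eq:phi} and \eqref{eq:alg}}\\
&=B\mu_Y\circ\rho_{\Sigma^*Y}\circ\Sigma(B^\infty k\circ f^\infty)
  &&\text{by naturality of }\rho\\
&=B\mu_Y\circ\rho_{\Sigma^*Y}\circ\Sigma g^\infty\circ\Sigma k
  &&\text{by \eqref{eq:coalg}, as }(f,g)\in P\\
&=\varphi_d(g)\circ k\circ\iota_X
  &&\text{by \eqref{eq:phi} and }\iota_Y\circ\Sigma k=k\circ\iota_X.
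\end{align*}
Hence $(\lift{c},\lift{d})\in P$.
\end{proof}

We obtain~\cite[Theorem~3]{Rot17}, without the assumption on weak pullbacks.

\begin{theorem}\label{thm:main}
Suppose that $B$ is $\DCPO$-ordered and that
$\rho\colon\Sigma B^\infty\Rightarrow B\Sigma^*$ is monotone. Then
$c\mapsto\lift{c}$ is a lifting of the monad $\Sigma^*$. Consequently, the least
supported model of $\rho$ is the operational model of a distributive law of the
monad $\Sigma^*$ over the comonad $B^\infty$.
\end{theorem}
\begin{proof}
We check the three conditions in~\eqref{eq:lifting}, for $c\in\coalg{X}$ and
$d\in\coalg{Y}$.
\begin{itemize}
\item We have $\eta_X\colon c\to\varphi_c(\lift{c})=\lift{c}$.
\item Given $h\colon c\to d$, apply Lemma~\ref{lm:key} with $k=\Sigma^*h$ and
$\gamma$ constantly $c$. Condition~\eqref{eq:hyp} holds because
$k\circ\eta_X=\eta_Y\circ h$ is a composite $c\to d\to\varphi_d(g)$. Thus
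$\Sigma^*h\colon\lift{c}\to\lift{d}$.
\item Apply Lemma~\ref{lm:key} with $X=\Sigma^*Y$, $k=\mu_Y$ and
$\gamma=\varphi_d$. Condition~\eqref{eq:hyp} holds because $k\circ\eta_X=\id$.
As $\gamma(\lift{d})=\lift{d}$, we get $\mu_Y\colon\lift{\lift{d}}\to\lift{d}$.
\end{itemize}
Lemma~\ref{lm:law} now gives a distributive law with operational model
$\lift{\,!\,}$. This is the least fixed point of $\varphi_{!}$, i.e., the least
supported model.
\end{proof}

\paragraph{The hypotheses}
We add two observations on the scope of the theorem. First, the omitted
assumption does not follow from the remaining ones.

\begin{example}
Let $GX=\{(x,y,z)\in X^3\mid |\{x,y,z\}|\le 2\}$, the functor of~\cite{AM89}, and
give $B=G+\{\bot\}$ the flat order. Then $B$ is $\DCPO$-ordered, and it has a
cofree comonad because it is finitary. It does not preserve weak pullbacks: the
elements $(0,0,1)$ and $(0,1,1)$ of $B2$ have the same image in $B1$, but no
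element of $B(2\times2)$ projects to both.
\end{example}

Second, Theorem~\ref{thm:main} also holds if continuity is taken to refer to
non-empty directed joins only.

\begin{remark}\label{rm:strict}
Under this weaker reading, $Bk$ still preserves $\bot$ whenever $k$ has a
non-empty domain. This is enough for Lemma~\ref{lm:key}, whose conclusion is
vacuous otherwise. For surjective $k$ the claim is clear, as $Bk$ is then a
monotone surjection. In general it suffices to show $Bz(\bot)=\bot$ for every
point $z\colon1\to Z$, since then $Bk(\bot)=B(k\circ z)(\bot)=\bot$.

Put $W=B^\infty(Z+\mathbb{N})$. From $W\cong BW\times(Z+\mathbb{N})$ and
$BW\neq\emptyset$ we see that $W$ is infinite, that $W\times Z\cong W$, and that
$|B(W\times Z)|\le|W|$. For non-empty $S\subseteq W$, let $b_S\in B(W\times Z)$
be the image of $\bot\in B(S\times Z)$. By Cantor's theorem, $b_S=b_{S'}$ for
some $S,S'$ with an element $w\in S\setminus S'$. Let $p\colon W\times Z\to Z$ be
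the second projection on $\{w\}\times Z$ and constantly $z$ elsewhere. It is
surjective on $S\times Z$, and on $S'\times Z$ it is a surjection onto $1$
followed by $z$. Hence $\bot=Bp(b_S)=Bp(b_{S'})=Bz(\bot)$.
\end{remark}

\section{Liftings from countable coalgebras}\label{sec:cnt}

For countably branching transition systems, $BX$ is a DCPO only when $X$ is
countable. To cover this case, Rot proves a second
theorem~\cite[Theorem~6]{Rot17}, which we now recover. A functor $F$ is
\emph{countably accessible} if every element of $FX$ lies in the image of $Fi$
for the inclusion $i$ of some countable subset of $X$. In this section we assume:
\begin{itemize}
\item $B$ is an ordered, countably accessible functor, whose restriction to
countable sets is $\DCPO$-ordered (as defined at the start of
Section~\ref{sec:dl});
\item $\Sigma^*$ is countably accessible and preserves countable sets.
\end{itemize}
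The proof of Lemma~\ref{lm:key} uses the DCPO structure only on $B\Sigma^*X$ and
$B\Sigma^*Y$. So Section~\ref{sec:dl} defines $\lift{c}$, and
proves~\eqref{eq:lifting}, for all coalgebras with countable carriers.

To pass to an arbitrary $c\in\coalg{X}$, call a homomorphism $p\colon e\to c$ a
\emph{chart} of $c$ if the carrier of $e$ is countable.

\begin{lemma}\label{lm:charts}
Let $c\in\coalg{X}$.
\begin{enumerate}
\item Every countable subset of $X$ lies in the image of a chart which, as a
function, has a left inverse.
\item As $p$ ranges over the charts of $c$, each of the families $(p)$,
$(\Sigma^*p)$ and $(\Sigma^*\Sigma^*p)$ is jointly surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $X$ is empty, take the identity. Otherwise, choose for each $x\in X$ a
countable $N_x\subseteq X$ such that $c(x)$ comes from $BN_x$. Enlarge the given
subset, in $\omega$ steps, to a non-empty countable set $S$ with $N_x\subseteq S$
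for all $x\in S$. The inclusion $i\colon S\to X$ has a left inverse, and for
$x\in S$ we can choose $s(x)\in BS$ with $Bi(s(x))=c(x)$. Then $i\colon s\to c$.

(2) The first two families are jointly surjective by (1) and accessibility of
$\Sigma^*$. An element of $\Sigma^*\Sigma^*X$ comes from $\Sigma^*W$ for a
countable $W\subseteq\Sigma^*X$, and each $w\in W$ comes from $\Sigma^*X_w$ for a
countable $X_w\subseteq X$. Take a chart $p$ whose image contains
$\bigcup_w X_w$. The inclusion of $W$ factors through $\Sigma^*p$, so the given
element is in the image of $\Sigma^*\Sigma^*p$.
\end{proof}

\begin{theorem}\label{thm:cnt}
Under the assumptions of this section, the least supported model of a monotone
biGSOS specification is the operational model of a distributive law of the monad
$\Sigma^*$ over the comonad $B^\infty$.
\end{theorem}
\begin{proof}
For $c\in\coalg{X}$, define $\lift{c}$ by requiring
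\begin{equation}\label{eq:glue}
\lift{c}\,(\Sigma^*p(t))=B\Sigma^*p(\lift{e}(t))
\end{equation}
for all charts $p\colon e\to c$ and all $t\in\Sigma^*Z$, where $Z$ is the carrier
of $e$. By Lemma~\ref{lm:charts}(2), this assigns a value to every element of
$\Sigma^*X$.

To see that the value is unique, suppose $\Sigma^*p_1(t_1)=\Sigma^*p_2(t_2)$ for
charts $p_j\colon e_j\to c$. By Lemma~\ref{lm:charts}(1) we can write
$p_j=i\circ q_j$ for a single chart $i\colon s\to c$ such that $Bi$ and
$\Sigma^*i$ are injective. From $Bi\circ Bq_j\circ e_j=c\circ p_j=Bi\circ s\circ
q_j$ we get $q_j\colon e_j\to s$, and hence
$\Sigma^*q_j\colon\lift{e_j}\to\lift{s}$ by the countable case. By injectivity of
$\Sigma^*i$, the element $u=\Sigma^*q_j(t_j)$ does not depend on $j$. Neither,
then, does $B\Sigma^*p_j(\lift{e_j}(t_j))=B\Sigma^*i(\lift{s}(u))$.

For countable $X$, the chart $\id$ shows that~\eqref{eq:glue} agrees with the
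earlier definition. In particular, $\lift{\,!\,}$ is the least supported model.

It remains to check~\eqref{eq:lifting}. For every chart $p\colon e\to c$,
equation~\eqref{eq:glue} says that $\Sigma^*p\colon\lift{e}\to\lift{c}$ is again
a chart, and therefore so is
$\Sigma^*\Sigma^*p\colon\lift{\lift{e}}\to\lift{\lift{c}}$. For $h\colon c\to d$
we have
\[
\eta_X\circ p=\Sigma^*p\circ\eta_Z,\qquad
\Sigma^*h\circ\Sigma^*p=\Sigma^*(h\circ p),\qquad
\mu_X\circ\Sigma^*\Sigma^*p=\Sigma^*p\circ\mu_Z.
\]
The right-hand sides are homomorphisms, by the countable case and because
$h\circ p$ is a chart of $d$. A map between coalgebras is a homomorphism if its
composites with a jointly surjective family of homomorphisms are. So $\eta_X$,
$\Sigma^*h$ and $\mu_X$ are homomorphisms by Lemma~\ref{lm:charts}(2), and
Lemma~\ref{lm:law} applies.
\end{proof}

\section{Future work}

The proof of Lemma~\ref{lm:key} mentions no elements of the carriers, and it uses
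monotonicity of $\rho$ only through Lemma~\ref{lm:mon}. This suggests taking the
conclusion of that lemma as the definition of monotonicity in other base
categories, such as the presheaf categories used for variable binding. Which
concrete rule formats would arise in this way remains to be seen. The questions
in~\cite{Rot17} about concrete formats for weighted systems and about continuous
specifications are not addressed here.

\end{document}
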